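\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Invasion and persistence of altruism in a Markovian model of group-structured populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a two-level Markovian population model, individuals are born, die and migrate, while their groups split and go extinct. We determine the fate of a rare mutant when there are about $m$ groups of size about $n$, with $n$ and $m$ large and the per capita rates fixed. Groups are assumed to keep growing until they split, and the residents to have a globally attracting equilibrium. The outcome is decided by two exponents, one for each level of selection. According to their signs, a single mutant establishes itself with a probability that is of order one, equal to $n^{-\alpha+o(1)}$, or exponentially small in $m$. The larger exponent also decides invasion in the limit PDE. When selection and migration are weak and fission sorts the types at all, altruists take over nearly the whole population if the advantage of an all-altruist group exceeds the per capita migration rate, and they cannot invade if it is smaller. Group size does not enter this criterion.
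\end{abstract}

\section{Introduction}

An altruist reproduces more slowly than the other members of its group, but its presence helps the group to grow or to survive. Darwin \cite{Dar} suggested that competition between groups could spread such a trait. The difficulty is greatest at the start. A new altruist is a tiny fraction of one group, so it pays the full cost while its effect on the group is negligible. Its descendants must somehow come to predominate in a few groups, and those groups must then withstand a steady inflow of selfish migrants.

The classical models indicate that this requires small groups or very little migration, see Maynard Smith \cite{May} and Kimura \cite{Kim}. Later work made the requirement quantitative. For an act with benefit $\mathsf b$ and cost $\mathsf c$, under weak selection and rare group splitting, Traulsen and Nowak \cite{TN} obtained the condition $\mathsf b/\mathsf c>1+z+n/m$. Here $n$ is the group size, $m$ is the number of groups, and $z$ is the number of migrants that a group sends out in its lifetime. Schonmann, Vicente and Caticha \cite{SVC} gave a rigorous eigenvalue criterion for invasion at any fixed group size. For a linear public good under weak selection it reads approximately $\mathsf b/\mathsf c>1+2n\mu$, where $\mu$ is the per capita migration rate. Both conditions fail when $n$ grows and the per capita rates stay fixed.

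Simon \cite{Sim} proposed a model in which groups vary in size and reproduce by fission. Puhalskii and Simon \cite{PS} proved that, on bounded time intervals, it converges to a quasilinear PDE as $n,m\to\infty$. Computations suggest that group selection is much more effective in this model than in the classical ones, and that the randomness of fission is one reason, see Simon, Fletcher and Doebeli \cite{SFD}, Simon and Pilosov \cite{SP}, and Simon, Ispolatov and Doebeli \cite{SID,ISD}. The idea that assortment in the formation of groups helps altruism goes back at least to Hamilton \cite{Ham}. To our knowledge, no theorem has said when altruism evolves in Simon's model. The limit theorem cannot decide the question, since a single mutant is invisible in the limit and needs an unbounded time to spread.

In this paper we answer the question for groups that keep growing until they split. We attach two exponents to a mutant. The first, $r_I$, is the growth rate of mutants that are rare in every group. The second, $r_G$, is the growth rate of mutants that never migrate but may make up any fraction of their groups. We prove that the mutant invades when $\max(r_I,r_G)>0$ and fails when $\max(r_I,r_G)<0$. If $r_I<0<r_G$, a single mutant establishes itself with probability $n^{-\alpha+o(1)}$, and we identify $\alpha$. It then persists for a time exponential in $m$, although each group receives on the order of $n$ migrants per unit time. These results allow selection of any strength. For weak selection and migration we compute the threshold, which for a linear public good is
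\[
\mathsf b-\mathsf c>\mu\,.
\]
It is the same for every fission rule in our class that is not blind to type. Above it, the altruists come to make up nearly the entire population. If fission is blind to type, they cannot invade at all.

The closest long-time results for large groups are those of Luo and Mattingly \cite{LM} and Cooney and Mori \cite{CM}. They concern groups that clone themselves and exchange no migrants. The threshold there depends on the initial supply of groups that are already almost purely altruistic, and altruism is lost if there are no such groups. Velleret \cite{Vel} retains genetic drift within groups, again without migration. In the present model fission creates the required groups, and the threshold depends on the rates alone. The exponent $r_I$ is an analogue of the metapopulation fitness of Metz and Gyllenberg \cite{MG}. Our theorems show that, with fission, this quantity does not determine invasion. In a well-mixed population, as in Champagnat \cite{Cha}, one exponent suffices.

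On the technical side, we follow a line of descent through the fissions, as is done for parasites in dividing cells by Bansaye \cite{Ban}, Bansaye and Tran \cite{BT} and Marguet and Smadi \cite{MS}, and for growth-fragmentation equations by Bertoin and Watson \cite{BW}. The number $\alpha$ is a Cram\'er exponent of this line. A drift and minorization argument, in the spirit of Bansaye, Cloez, Gabriel and Marguet \cite{BCGM}, converts the signs of the exponents into test functions. From these we build Lyapunov functions for the nonlinear stochastic system that remain valid from one mutant up to order $nm$ mutants. The residents are controlled over exponentially long times by a version of the pseudotrajectory argument of Bena\"im and Hirsch \cite{BH}.

\section{The Markovian model and the invasion criterion}

There are $\ell\ge2$ types of individuals. Type 1 is the mutant and the others are residents. A group with $i_k$ members of type $k$ is in state $u=i/n\in\R_+^\ell$. We write $u=(u_1,v)$ and $|u|=\sum_k|u_k|$, and we call $\{u_1=0\}$ the face.

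In a group in state $u$, each type $k$ individual gives birth at rate $\beta_k(u)$, dies at rate $\delta_k(u)$, and moves to a uniformly chosen group at rate $\mu_k(u)$. The group goes extinct at rate $\epsilon(u)X/m$, where $X$ is the current number of groups. It splits at rate $\phi(u)$. At a fission, a fresh copy of a random vector $\Theta\in(0,1)^\ell$ is drawn. Each type $k$ member then independently joins the first daughter with probability $\Theta_k$, and the second one otherwise. Empty groups are removed. As the daughters are unordered, we assume that $\Theta$ and $(1,\ldots,1)-\Theta$ have the same law. A uniform $\Theta$ makes all outcomes equally likely, which is the example in Remark 2.2 of \cite{PS}. If the entries of $\Theta$ are equal, fission is blind to type. We let $\Theta u=(\Theta_1u_1,\ldots,\Theta_\ell u_\ell)$ and $g_k=\beta_k-\delta_k-\mu_k$.

\begin{description}
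\item[(A1)] The nonnegative functions $\beta_k,\delta_k,\mu_k,\epsilon$ and $\phi(u)/|u|$ are bounded and continuously differentiable off the origin, with gradients that are $O(1/|u|)$ near it. The functions $g_k,\mu_k,\epsilon$ and $\phi(u)/|u|$ are bounded below by a positive constant.
\end{description}

The population is described by the measure $\Lambda_t=\Lambda_t^{n,m}$ that puts mass $1/m$ at the state of each group. For a measure $\lambda$, let $\la f,\lambda\ra=\int f\,d\lambda$ and
\[
N=\la1,\lambda\ra,\qquad M=\la|u|,\lambda\ra,\qquad M_1=\la u_1,\lambda\ra,\qquad I_k=\la u_k\mu_k,\lambda\ra/N\,.
\]
These are the scaled numbers of groups, individuals and mutants, and the scaled immigration rates. Let $d(\lambda,\lambda')$ be the supremum of $\la f,\lambda-\lambda'\ra$ over 1-Lipschitz $f$ with $|f(0)|\le1$. Convergence in $d$ is equivalent to convergence of the integrals of all continuous functions of linear growth. The limit equation of \cite{PS} is
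\begin{equation}\label{pde}
\frac d{dt}\la f,\lambda_t\ra=\la L_{\lambda_t}f,\lambda_t\ra\,,
\end{equation}
where
\[
L_\lambda f=\sum_k\bigl(u_kg_k+I_k(\lambda)\bigr)\partial_kf+\phi\,\bigl(2\E f(\Theta u)-f\bigr)-N(\lambda)\epsilon f\,.
\]
A solution is a $d$-continuous path, with $M>0$ and locally bounded second moments, that satisfies the integrated form of \eqref{pde} for $f\in C_c^1(\R_+^\ell)$. Our results hold for every solution. The next hypothesis says that the residents have a globally attracting equilibrium.

\begin{description}
\item[(A2)] There is an equilibrium $\lambda^*$ with $M_1(\lambda^*)=0$ and $I_k(\lambda^*)>0$ for $k\ge2$. It is the only mutant-free solution on $(-\infty,0]$ along which $N$ and $M$ stay in a compact subset of $(0,\infty)$.
\end{description}

We assume (A1) and (A2) throughout. The following is assumed only where stated.

\begin{description}
\item[(A3)] $\Theta$ has a positive continuous density on $(0,1)^\ell$.
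\end{description}

Let $N^*=N(\lambda^*)$ and $F_k(u)=u_kg_k(u)+I_k(\lambda^*)$. For $\theta\ge1$ we have $L_{\lambda^*}(u_1^\theta f)=u_1^\theta\A_\theta f$, where
\[
\A_\theta f=F\cdot\nabla f+\phi\,\bigl(2\E[\Theta_1^\theta f(\Theta u)]-f\bigr)+(\theta g_1-N^*\epsilon)f\,.
\]
We also let $\A_If=\A_1f+\mu_1\la f,\lambda^*\ra/N^*$. To describe the semigroups of these operators, let $U_t$ follow the flow of $F$ and jump from $u$ to $\hat\Theta u$ at rate $\phi(u)$, where $\hat\Theta$ has the law of $\Theta$ weighted by $2\Theta_1$. The semigroup of $\A_\theta$ is
\begin{equation}\label{fk}
P_tf(u)=\E_u\Bigl[f(U_t)\,e^{\int_0^t(\theta g_1-N^*\epsilon)(U_s)\,ds}\prod_{\text{jumps in }[0,t]}\hat\Theta_1^{\theta-1}\Bigr].
\end{equation}
For $\A_I$, take $\theta=1$, replace $g_1$ in the exponent with $g_1+\mu_1$, and let $U_t$ also jump at rate $\mu_1$ to an independent sample from $\lambda^*/N^*$. The face is invariant in each case. The exponent of an operator on an invariant set is $\lim_{t\to\infty}t^{-1}\log\sup P_t1$, the supremum being over that set. Let
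\begin{trivlist}
\item $r_I$ be the exponent of $\A_I$ on the face,
\item $r_G$ be the exponent of $\A_1$ on $\R_+^\ell$,
\item $\psi(\theta)$ be the exponent of $\A_\theta$ on the face.
\end{trivlist}

\begin{theorem}\label{T1}
\begin{enumerate}
\item Suppose that $\max(r_I,r_G)<0$. For every $K>1$ there is $\eta>0$ such that, if a solution on $\R_+$ starts with $N,M\in[1/K,K]$ and $M_1\le\eta$, then $\lambda_t\to\lambda^*$ and $M_1(\lambda_t)\to0$ exponentially fast.
\item Suppose that $\max(r_I,r_G)>0$ and that {\rm(A3)} holds. There is $\eta_0>0$ such that every solution on $\R_+$ with $M_1(\lambda_0)>0$ satisfies $\liminf_{t\to\infty}M_1(\lambda_t)\ge\eta_0$.
\end{enumerate}
\end{theorem}

For the Markovian model we let $n,m\to\infty$ in such a way that $m/\log n\to\infty$. The initial states are nonrandom and converge to $\lambda^*$. They contain exactly one mutant, in a group whose state stays bounded. Given $\eta_0,c_0>0$, we say that the mutant establishes itself if $M_1(\Lambda_t)\ge\eta_0$ throughout some time interval of length $e^{c_0m}$. Let $p^{n,m}$ be the probability of this event.

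\begin{theorem}\label{T2}
There exist $\eta_0,c_0>0$ for which the following holds.
\begin{enumerate}
\item If $r_I>0$ and {\rm(A3)} holds, then $\liminf p^{n,m}>0$.
\item If $r_I<0<r_G$ and {\rm(A3)} holds, then $\psi$ has a unique zero $\alpha$ in $(1,\infty)$, and
\[
p^{n,m}=n^{-\alpha+o(1)}\,.
\]
\item If $\max(r_I,r_G)<0$, then $p^{n,m}\le e^{-cm}$ for some $c>0$ and all large $n,m$.
\end{enumerate}
For every $\eta>0$, the upper bounds in parts 2 and 3 also hold for the probability that $M_1(\Lambda_t)$ ever reaches $\eta$.
\end{theorem}

We now compute the criterion for a general social dilemma. Let $\ell=2$, let $x=u_1/|u|$ be the fraction of mutants in a group, and let
\begin{equation}\label{game}
\beta_k-\delta_k=1+w\pi_k(x),\qquad\mu_k=w\mu,\qquad\phi=|u|,\qquad\epsilon=1-wq(x)\,.
\end{equation}
Here $\mu>0$, the functions $\pi_1,\pi_2,q$ belong to $C^1[0,1]$, $\pi_2(0)=q(0)=0$, and $w>0$ is such that (A1) holds. The mutant is an altruist: $\pi_1<\pi_2$ on $[0,1]$, and $\pi_1+q$ is largest at $x=1$. The advantage of an all-altruist group is $D=\pi_1(1)+q(1)$.

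\begin{theorem}\label{T3}
For the rates \eqref{game}, hypothesis {\rm(A2)} holds and $r_I=w\pi_1(0)<0$.
\begin{enumerate}
\item If $D<\mu$, or if $\Theta_1=\Theta_2$ a.s., then $r_G<0$.
\item If $\bP(\Theta_1\ne\Theta_2)>0$, then $r_G/w\to D-\mu$ as $w\to0$.
\item Suppose that $\bP(\Theta_1\ne\Theta_2)>0$ and $D>\mu$. Let $\sigma>0$, and fix a sufficiently small $w$. Then every solution on $\R_+$ with $M_1(\lambda_0)>0$ satisfies
\[
\liminf_{t\to\infty}M_1(\lambda_t)/M(\lambda_t)\ge1-\sigma\,.
\]
Moreover, for some $c>0$ and all large $n,m$, with probability at least $n^{-1-\sigma}$ the descendants of a single altruist make up a fraction at least $1-\sigma$ of the population throughout a time interval of length $e^{cm}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For the public good $\pi_1=\mathsf bx-\mathsf c$, $\pi_2=\mathsf bx$, $q=0$, one has $D=\mathsf b-\mathsf c$. In part 3, $w$ does not depend on $n$, so the number of migrants per group per unit time is about $w\mu n$ and tends to infinity.
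\end{remark}

\begin{remark}
After a change of units, the proof of Theorem \ref{T3} gives (A2) whenever $\ell=2$ and $\beta_2,\delta_2,\mu_2,\epsilon,\phi/|u|$ are constant on the face, whatever the effects of the mutant. Hypothesis (A1) allows density dependence, but not a carrying capacity at which growth stops. We do not treat that case, or the critical cases omitted from the theorems. Our rates do not meet the boundedness conditions of \cite{PS}, so Lemma \ref{shadow} takes the place of the limit theorem proved there.
\end{remark}

\section{Proof of Theorem \ref{T1}}

We first show that the population is near $\lambda^*$ whenever the mutant is rare. We then construct Lyapunov functions near $\lambda^*$. The letters $c$ and $C$ denote positive constants that may change from line to line. Pointwise inequalities for the operators are meant for $u\ne0$.

\begin{lemma}\label{absorb}
There is $K_0$ with the following property. Every solution that starts with $N,M\in[1/K,K]$ lies, after a time depending only on $K$, in the compact set
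\[
\K=\bigl\{\lambda:\ N,M\in[1/K_0,K_0],\ \la|u|^2,\lambda\ra\le K_0,\ \la u_1|u|,\lambda\ra\le K_0M_1\bigr\}.
\]
All moments are locally bounded at positive times, and $-CNM_1\le M_1'\le CM_1$.
\end{lemma}

\begin{proof}
By truncation, \eqref{pde} extends to $C^1$ functions with bounded gradient. Taking $f=u_1$ gives the last assertion. Taking $f=1$ and $f=|u|$ gives, for some $0<a<b$,
\[
aM-bN^2\le N'\le bM-aN^2,\qquad a-bN\le M'/M\le b-aN\,.
\]
The function $\log M-\min(N,(b+1)/a)$ has derivative at most $-1$ when $M$ exceeds a fixed constant. This bounds $M$ eventually, and hence $N$. With $N_0=a/(2b)$, the function $\log M-\frac{2b}{aN_0}\max(N,N_0)$ has derivative at least $a/2$ when $bM\le aN_0^2/2$. This bounds $M$ from below eventually, and hence $N$.

For $j\ge2$, let $W_R(s)$ be the $C^1$ function that equals $s^j$ on $[0,R]$ and is affine beyond $R$. By convexity, $W_R(s+s')-W_R(s)-W_R(s')$ is nonnegative and nondecreasing in $s$ and $s'$. So a fission lowers the sum of $W_R(|u|)$ over the groups by at least $c(|u|\wedge R)^j$ on average. Also $sW_R'\le jW_R$ and $W_R(s)\le js(s\wedge R)^{j-1}$. Jensen's inequality for the measure $|u|\lambda_t(du)$ now shows that $Y=\la W_R(|u|),\lambda_t\ra$ satisfies
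\begin{equation}\label{ric}
Y'\le C-cY^{j/(j-1)}\,.
\end{equation}
The constants depend on the bounds for $N$ and $M$ but not on $R$. Thus $Y(s+t)\le C(1+t^{1-j})$, whatever $Y(s)$ is. Letting $R\to\infty$ bounds the moments.

Finally, $Q=\la u_1|u|,\lambda_t\ra$ satisfies $Q'\le C(Q+M_1)-c\la u_1|u|^2,\lambda_t\ra$. If $M_1>0$, the Cauchy--Schwarz inequality shows that $Q/M_1$ satisfies \eqref{ric} with $j=2$.
\end{proof}

\begin{lemma}\label{near}
For every $\rho>0$ there are $T_1,\eta>0$ such that $d(\lambda_t,\lambda^*)\le\rho$ whenever a solution lies in $\K$ on $[t-T_1,t]$ and $M_1(\lambda_t)\le\eta$.
\end{lemma}

\begin{proof}
Otherwise there are solutions in $\K$ on intervals $[-j,0]$, $j\to\infty$, with $M_1(\lambda_0)\to0$ and $d(\lambda_0,\lambda^*)>\rho$. By the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly on $(-\infty,0]$. The limit is mutant-free by Lemma \ref{absorb}. The integrand in \eqref{pde} is continuous off the origin. Since $\sum_kI_k\ge c$, the test function $((1-j|u|)^+)^2$ gives
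\begin{equation}\label{origin}
\int_s^{s+1}\lambda_t\bigl(|u|\le1/(2j)\bigr)\,dt\le C/j\,.
\end{equation}
So the limit does not charge the origin for almost all $t$, and it is a solution. This contradicts (A2).
\end{proof}

We turn to the linear operators. Let $V_p(u)=(1+|u|)^p$. For $0<p\le1$ we have $2\E[\Theta_1\max_k\Theta_k^p]<1$. Therefore, if $\A$ is $\A_\theta$ or $\A_I$,
\begin{equation}\label{lyap}
\A V_p\le C-cV_{1+p}\,.
\end{equation}
Let $\mathcal D$ be the set of continuous functions $h$ that are absolutely continuous along the flow, with a derivative $F\cdot\nabla h$ that is locally bounded and is continuous off the origin. Expanding \eqref{fk} in the number of jumps shows that $P_t\xi(u)$ is continuous in $(t,u)$ for continuous $\xi$ of linear growth. For bounded continuous $\xi$, conditioning on the first jump gives
\begin{equation}\label{int}
h=\int_0^TP_t\xi\,dt\in\mathcal D,\qquad\A h=P_T\xi-\xi\,.
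\end{equation}

\begin{lemma}\label{grow}
Assume {\rm(A3)} and one of the following:
\begin{enumerate}
\item[(a)] $\mathcal E$ is the face, $\A$ is $\A_\theta$ or $\A_I$, and its exponent on the face is positive;
\item[(b)] $\mathcal E=\{u_1>0\}$, $\A=\A_1$, and $\psi(1)\le0<r_G$.
\end{enumerate}
For every compact $\Gamma_0\subset\mathcal E$ there is a bounded nonnegative $h\in\mathcal D$ such that $\A h\ge0$ everywhere, while $h>0$ and $\A h\ge1$ on $\Gamma_0$. In case {\rm(b)}, $h$ vanishes for all small $u_1$.
\end{lemma}

\begin{proof}
In case (b), multiply $P_t$ by $e^{-r_Gt/2}$. The exponent stays positive, and the exponent on the face becomes negative. Let $V=V_1$. By \eqref{lyap} and the Cauchy--Schwarz inequality,
\[
P_tV\le e^{-t}V+C\int_0^te^{s-t}P_s1\,ds,\qquad\partial_tP_tV\le CP_tV-c\,\frac{(P_tV)^2}{P_t1}\,.
\]
By the second inequality $P_1V$ is bounded. Hence $\sup_{\mathcal E}P_tV/V\ge c\sup_{\mathcal E}P_{t+1}1$ grows exponentially.

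The flow spends a bounded time in the bounded set where $\A V>-V$. So paths without jumps contribute at most $Ce^{-t}V$ to $P_tV$. Fix $T\ge1$ such that this contribution is at most $V/2$ and, in case (b), such that $P_TV\le V/2$ on the face. By the first inequality and continuity, $P_TV\le V$ outside a compact set $B\subset\mathcal E$.

Let $k_u(ds,du')$ be the law of the time and destination of the first jump, weighted as in \eqref{fk}. Paths with jumps contribute $\int_{s\le t}k_u(ds,du')P_{t-s}(u',\cdot)$ to $P_t(u,\cdot)$. For $u\in B$, set aside the first jumps that are fissions with $s<\gamma$ or with $\hat\Theta\notin[\gamma,1-\gamma]^\ell$. For small $\gamma$ they contribute at most $1/2$ to $P_TV$. The remaining fissions start from points whose coordinates are bounded and bounded away from zero. (In case (a) we mean the coordinates of $v$.) They therefore land, with bounded density, in a compact set $\Gamma$ of points with positive coordinates.

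Let $\nu_0$ be Lebesgue measure on $\Gamma$, plus $\lambda^*$ if $\A=\A_I$, and let $\nu=\int_0^T\nu_0P_s\,ds$. We have shown that $P_T=R+Q$ with nonnegative kernels such that
\[
RV\le V,\qquad Q(u,\cdot)\le C\,\1_B(u)\,\nu\,.
\]
Expand $(R+Q)^j$ according to the first and the last factor $Q$. Since $\la V,\nu\ra<\infty$, this gives
\[
P_{jT}V\le Cj^2\Bigl(1+\max_{i\le j}\la P_{iT}\1_B,\nu\ra\Bigr)V\,.
\]
Consequently the sequence $\la P_{iT}\1_B,\nu\ra$ is unbounded.

Take $\xi\in C_c(\mathcal E)$ with $0\le\xi\le1$ and $\xi=1$ on $B\cup\Gamma_0$. Along the flow the coordinates tend to infinity, uniformly on the support of $\xi$. By (A3) there is $t_0$ such that $k_u\ge c\,ds\otimes\nu_0$ for $s\in[t_0,t_0+T]$ and $u$ in that support. So $P_{t_0+T}(u,\cdot)\ge c\nu$ there. For a suitable $T'=t_0+(i+1)T$ it follows that $P_{T'}\xi\ge2$ on the support of $\xi$. This remains true for the original semigroup. By \eqref{int}, $h=\int_0^{T'}P_t\xi\,dt$ has the required properties. The last one holds because $u_1$ grows at most exponentially.
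\end{proof}

Call $f$ a test function of order $p\in(0,1]$ if $f=V_p+h$ with $h\in C_c^1(\R_+^\ell)$. Call it a face test function if $f(u)=V_p(0,v)+h(v)$ with $h\in C_c^1(\R_+^{\ell-1})$.

\begin{lemma}\label{test}
\begin{enumerate}
\item Let $\A$ be $\A_\theta$ or $\A_I$. If its exponent on the face is negative, there is a positive face test function $f$, of any given order $p$, with $\A f\le-cV_{1+p}$ on a strip $\{u_1\le\eta\}$. If the exponent is positive and {\rm(A3)} holds, the same inequality holds for a face test function that is negative on any given compact set.
\item If $r_G<0$, there is a positive test function $f$, of any given order $p$, with $\A_1f\le-cV_{1+p}$.
\item If $\psi(1)\le0<r_G$, $\psi(\theta)>0$ and {\rm(A3)} holds, there is a test function $f$ with $\A_\theta f\le-c$ that is negative on any given compact set.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{smooth} in the appendix, it suffices to find a bounded $h\in\mathcal D$ such that $\A h\le CV_1$, $\A(V_p+h)\le-c$, and either $h\ge0$ or $V_p+h<0$ on the given set, as appropriate. In part 1 this is needed on the face only.

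If the exponent is negative, choose a nonnegative $\xi\in C_c$ with $\A V_p\le\xi-1$ and take $h=\int_0^\infty P_t\xi\,dt$, so that $\A h=-\xi$. If the exponent on the face is positive, take a large negative multiple of the function in Lemma \ref{grow}(a), with $\Gamma_0$ large. This proves parts 1 and 2.

For part 3, let $f_0$ be the face test function of order 1 for $\A_\theta$ given by part 1. Then $f_1=f_0+u_1$ differs from $V_1$ by a $C_c^1$ function of $v$. By \eqref{lyap}, $\A_\theta f_1\le-c$ for large $|u|$. The same holds for small $u_1$, since $\A_\theta u_1\le Cu_1$. Also $f_1<0$ on the given compact set when $u_1$ is small. So both requirements hold outside a compact set $\Gamma_0\subset\{u_1>0\}$. Take $h$ from Lemma \ref{grow}(b). Since $\A_\theta(u_1^{1-\theta}h)=u_1^{1-\theta}\A_1h$, the function $f_1-Ku_1^{1-\theta}h$ meets the requirements everywhere when $K$ is large.
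\end{proof}

\begin{lemma}\label{psi}
The function $\psi$ is convex, $\psi(1)\le r_I$, and $\psi(\theta)\le\psi(1)+C(\theta-1)$. Under {\rm(A3)}, $\psi(\theta)\ge c\theta-C$.
\end{lemma}

\begin{proof}
The first three claims follow from \eqref{fk} and H\"older's inequality. Let $g_0=\inf g_1$. Start on the face with $|v|\le1$. By (A3), with probability at least $c$ there is exactly one jump in $[0,1]$, it has $\hat\Theta_1\ge e^{-g_0/2}$, and $|U_1|\le1$. Such a path has weight at least $ce^{(\theta-1)g_0/2}$. Iteration gives the last claim.
\end{proof}

In particular, if $r_I<0$ and (A3) holds, then $\psi$ has a unique zero $\alpha>1$. It is negative on $[1,\alpha)$ and positive on $(\alpha,\infty)$.

We now construct three Lyapunov functions. We assume that $d(\lambda,\lambda^*)\le\rho$, and $o(1)$ refers to $\rho\to0$. Equation \eqref{pde} also holds for functions with a factor $f^+$, with $\nabla f^+=\1_{\{f>0\}}\nabla f$. To see this, approximate the positive part by $C^1$ functions that vanish on $(-\infty,0]$.

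\medskip\noindent\emph{Case 1: $r_I<0$ and $r_G<0$.}
Let $f_I$ and $f_G$ be the positive functions of order $1/2$ given by Lemma \ref{test} for $\A_I$ and $\A_1$. Let $\zeta(u_1)=(u_1/(1+u_1))^\sigma$. Fission can only lower $\zeta$, and $u_1\zeta'\le\sigma\zeta$. So, for small $\sigma$,
\[
\A_I(\zeta f_G)=\A_1(\zeta f_G)\le\zeta(\A_1f_G+C\sigma f_G)\le-c\,\zeta V_{3/2}\,.
\]
We have $\A_If_I\le-cV_{3/2}$ on a strip and $\A_If_I\le CV_{3/2}$ everywhere. Hence $f=f_I+K\zeta f_G$ satisfies $\A_If\le-cV_{3/2}$ for large $K$. Let $H=u_1f$. The function $\partial_1H$ is continuous, is $O(V_{1/2})$, and equals $f$ on the face. Therefore
\[
I_1(\lambda)\la\partial_1H,\lambda\ra=\la u_1\mu_1,\lambda\ra\bigl(\la f,\lambda^*\ra/N^*+o(1)\bigr),
\]
and for small $\rho$,
\begin{equation}\label{H1}
\la L_\lambda H,\lambda\ra\le\la u_1(\A_If+o(1)V_{3/2}),\lambda\ra\le-c\la H,\lambda\ra\,.
\end{equation}
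On $\K$ we have $cM_1\le\la H,\lambda\ra\le CM_1$. By Lemma \ref{near} there are thus $T_1,\eta_1>0$ such that, for solutions that lie in $\K$ from time $s-T_1$ on,
\begin{equation}\label{decay}
M_1(\lambda_s)\le\eta_1\quad\Longrightarrow\quad M_1(\lambda_{s+t})\le Ce^{-ct}M_1(\lambda_s)\ \text{ for }t\ge0\,.
\end{equation}
Together with Lemmas \ref{absorb} and \ref{near}, this proves part 1 of the theorem.

\medskip\noindent\emph{Case 2: $r_I\le0<r_G$.}
Choose $\theta>1$ with $\psi(\theta)>0$. Let $-f$ be the function in Lemma \ref{test}(3), with $f>0$ on a large ball, and let $H=u_1^\theta f^+$. Where $f\le0$ we have $L_\lambda H\ge0$. On the bounded set $\{f>0\}$, dropping the nonnegative term $\theta I_1u_1^{\theta-1}f$ gives
\[
L_\lambda H\ge u_1^\theta(\A_\theta f-o(1))\ge cH\,.
\]

\medskip\noindent\emph{Case 3: $r_I>0$.}
Let $-f$ be the face test function for $\A_I$, so that $\A_If\ge c$ when $u_1\le\eta$. We take $f>0$ on a ball so large that $\bar f=\la f^+,\lambda^*\ra/N^*>0$. Given $\sigma>0$, choose a nonincreasing $C^1$ function $\zeta$, equal to 1 on $[0,2]$, such that $|z\zeta'(z)|\le\sigma$ and $\omega(z)=z\zeta(z)$ is nondecreasing and bounded. (Keep $-z\zeta'/\zeta$ at most $\sigma$ until $\zeta\le\sigma$, then raise it to 1.) For $a>0$ let
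\begin{equation}\label{H3}
H_a(u)=\omega(z)f^+(v),\qquad z=u_1/a\,.
\end{equation}
Write $L^0_\lambda=L_\lambda-I_1\partial_1$. Since $\omega(\Theta_1z)\ge\Theta_1\omega(z)$,
\begin{equation}\label{cases}
L^0_\lambda H_a\ge
\begin{cases}
z\bigl(\zeta(z)\A_1f-C\sigma-o(1)\bigr)&\text{if }f>0,\ u_1\le\eta,\\
-C(1+u_1)\sup\omega\ge-C_\sigma az&\text{if }f>0,\ u_1>\eta,\\
0&\text{if }f\le0.
\end{cases}
\end{equation}
Since $\omega'\ge\1_{\{z\le1\}}\ge1-\omega$,
\begin{equation}\label{land}
I_1\la\partial_1H_a,\lambda\ra\ge\frac{I_1}a\la\1_{\{z\le1\}}f^+,\lambda\ra\ge\la z\mu_1,\lambda\ra\Bigl(\bar f-o(1)-\frac{\la H_a,\lambda\ra}N\Bigr).
\end{equation}
On the strip, $\zeta\A_1f+\mu_1\bar f\ge\zeta\A_If+(1-\zeta)\mu_1\bar f\ge c$. We choose $\sigma$ small, and then $a_0,\gamma_0$ and $\rho$ small, and obtain
\begin{equation}\label{gain}
\la L_\lambda H_a,\lambda\ra\ge c\la z,\lambda\ra\ge c\la H_a,\lambda\ra\quad\text{if }a\le a_0\text{ and }\la H_a,\lambda\ra\le\gamma_0\,.
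\end{equation}
In this case let $H=H_{a_0}$ and $\theta=1$.

\medskip
For $\lambda\in\K$, at least half of the mutant mass lies in $\{|u|\le2K_0\}$. So in Cases 2 and 3, $cM_1^\theta\le\la H,\lambda\ra\le CM_1$ on $\K$. By Lemma \ref{near}, $\la H,\lambda_t\ra$ grows exponentially as long as it is below a fixed positive level. Hence there are $T_1,\eta_0>0$, and for each $\eta>0$ a time $T_\eta$, such that for solutions that lie in $\K$ from time $s-T_1$ on,
\begin{equation}\label{persist}
M_1(\lambda_s)\ge\eta/2\quad\Longrightarrow\quad M_1(\lambda_t)\ge2\eta_0\ \text{ for }t\ge s+T_\eta\,.
\end{equation}
This proves part 2.

\section{Proof of Theorem \ref{T2}}

The number of individuals is dominated by a Yule process, so the process does not explode. Let $\G$ be its generator. If $G=\sum H(u)$ is a sum over the groups and $H(0)=0$, then $\G G=\sum L^{n,m}H(u)$, where
\begin{align}\label{gen}
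L^{n,m}H(u)={}&\sum_kn\bigl(u_k\beta_k+I_k-u_k\mu_k/X\bigr)\bigl(H(u+e_k/n)-H(u)\bigr)\notag\\
&+\sum_knu_k\bigl(\delta_k+\mu_k-\mu_k/X\bigr)\bigl(H(u-e_k/n)-H(u)\bigr)\\
&+\phi\,\bigl(2\E H(B/n)-H(u)\bigr)-N\epsilon H(u)\,.\notag
\end{align}
Here $e_k$ is the $k$th unit vector. The terms with $X=mN$ discount the migrants that choose their own group. Given $\Theta$, the $B_k$ are independent binomials with parameters $nu_k$ and $\Theta_k$, so
\begin{equation}\label{bin}
\E\bigl[(B_k/n-\Theta_ku_k)^2\,\big|\,\Theta\bigr]\le\Theta_ku_k/n\,.
\end{equation}

\begin{lemma}\label{shadow}
For all $T,\rho>0$ there is $c>0$ such that the following holds with probability at least $1-e^{-cm}$, for large $n,m$. For every $t\le e^{cm}$ there is a solution on $(-\infty,T]$, lying in $\K$, with $d(\Lambda_{t+s},\lambda_s)\le\rho$ for $0\le s\le T$.
\end{lemma}

\begin{proof}
Put $\Lambda_t=\lambda^*$ for $t<0$. Let $\tau$ be the first time that $N$ or $M$ leaves $[1/(2K_0),2K_0]$. List in one sequence a countable dense subset of $C^1_c$, the constant 1, the functions used in \eqref{origin}, and the functions $W_R(|u|)$ with $j=2$ and integer $R$. For each $f$ in the list, let $Z^f$ be the compensated sum of the jumps of $\la f,\Lambda_{t\wedge\tau}\ra$. For $f=W_R$ we omit the jumps caused by extinctions, which are negative.

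The jumps of $Z^f$ are either $O(1/m)$, at total rate $O(m)$, or $O(1/(nm))$, at total rate $O(nm)$. Apply the exponential martingale inequality and a union bound. For each $k$ there is $c_k>0$ such that, with probability at least $1-e^{-c_km}$, the first $k$ martingales oscillate by at most $1/k$ on every unit interval in $[0,e^{c_km}+T]$. We claim that the conclusion holds on this event, with $c=c_k$, once $k,n,m$ are large enough. If not, there is a sequence of offending paths with $k,n,m\to\infty$.

Each $f$ in the list is the sum of an affine function and a $C_c^1$ function. By \eqref{gen} and \eqref{bin}, the drift of $\la f,\Lambda\ra$ before $\tau$ is
\[
\la L_\Lambda f,\Lambda\ra+o(1)+O\bigl(\Lambda(|u|=1/n)\bigr).
\]
The last term comes from groups that lose their only member. Fissions with an empty daughter contribute $o(1)$, since their probability is at most $2\E\max_k\Theta_k^{n|u|}$. The last term is bounded, so \eqref{origin} holds along our paths up to $o(1)$. This in turn shows that its integral over unit intervals tends to zero.

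Likewise, $Y=\la W_R,\Lambda\ra$ satisfies \eqref{ric} in integrated form, up to $o(1)$ on intervals of length at most one. As $Y_0\le K_0+o(1)$, we get $\limsup\sup Y_t\le C$ up to time $\tau\wedge(e^{c_km}+T)$, with $C$ independent of $R$. This gives uniform integrability of $|u|$. By the Arzel\`a--Ascoli theorem, any time shifts of the paths, restricted to times up to $\tau\wedge(e^{c_km}+T)$, have a subsequence that converges locally uniformly in $d$. As in Lemma \ref{near}, the limit is a solution. It has an infinite past on which $N,M\in[1/(2K_0),2K_0]$, so it lies in $\K$ by Lemma \ref{absorb}.

Shifting by $\tau$ shows that $\tau>e^{c_km}+T$ eventually. Shifting by the offending times then gives a contradiction.
\end{proof}

By Lemmas \ref{shadow} and \ref{near}, for every $\rho>0$ there are $\eta,c>0$ such that, with probability at least $1-e^{-cm}$,
\begin{equation}\label{env}
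d(\Lambda_t,\lambda^*)\le\rho\quad\text{whenever }t\le e^{cm}\text{ and }M_1(\Lambda_t)\le\eta\,.
\end{equation}
From now on $o(1)$ refers to $n,m\to\infty$ and $\rho\to0$. Note that $e^{-cm}$ is smaller than every power of $1/n$.

\medskip\noindent\emph{Proof of part 3.}
Fix a small $\eta'$, and choose $T$ with $Ce^{-cT}\le1/4$ in \eqref{decay}. Apply Lemma \ref{shadow} with $\rho=\eta'/2$. On the resulting event, $M_1(\Lambda_t)\le\eta'$ implies that $M_1(\Lambda_{t+T})\le\eta'$ and that $M_1\le C\eta'$ in between. So, up to time $m$, with probability at least $1-e^{-cm}$, the mutant mass stays below any given level and $\Lambda_t$ stays in any given neighborhood of $\lambda^*$.

Let $H=u_1f$ be the function of Case 1. The modulus of continuity of $\partial_1H$ at scale $1/n$ is $o(1)V_{1/2}$, and the $\partial_kf$, $k\ge2$, are uniformly continuous. So replacing differences by derivatives in \eqref{gen} changes the drift of $\la H,\Lambda\ra$ by $o(1)\la u_1V_{3/2},\Lambda\ra$. For the fission term, size-biasing gives
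\[
\E[H(B/n)\mid\Theta]=\Theta_1u_1\,\E[f(\tilde B/n)\mid\Theta]\,,
\]
where $\tilde B$ has one mutant forced into the first daughter. By \eqref{bin}, $\E|f(\tilde B/n)-f(\Theta u)|=o(1)V_{1/2}(u)$ uniformly in $u$. Thus \eqref{H1} carries over:
\[
\G\la H,\Lambda\ra\le-c\la H,\Lambda\ra\quad\text{near }\lambda^*\,.
\]
The process $nm\la H,\Lambda_t\ra$ starts from a bounded value and is at least $\inf f>0$ while a mutant is alive. So the probability that mutants are alive at time $m$, with $\Lambda_t$ not having left the neighborhood, is at most $Ce^{-cm}$. This proves part 3.

\medskip\noindent\emph{The upper bound in part 2.}
Fix $\theta\in(1,\alpha)$. Lemma \ref{test}(1) gives positive face test functions $f_I$, of order $1/\theta$, for $\A_I$, and $f_\theta$, of order 1, for $\A_\theta$. Let $y=nu_1$ be the number of mutants in a group, and let
\[
G=\la yf_I,\Lambda\ra,\qquad Y=\la y^\theta f_\theta,\Lambda\ra,\qquad S=\la y^\theta V_2,\Lambda\ra\,.
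\]
Let $\tau$ be the first time that $d(\Lambda,\lambda^*)>\rho$ or some group has $u_1>\eta'$, where $\rho$ and then $\eta'$ are small. We work before $\tau$. The calculation just made gives
\begin{equation}\label{G}
\G G\le-cG\,.
\end{equation}

Consider the contribution of one group to $\G Y$, leaving out mutant immigration and the factor $1/m$. For $y\ge1$ we have $(y\pm1)^\theta-y^\theta=\pm\theta y^{\theta-1}+O(y^{\theta-2})$ and $\E[B_1^\theta\mid\Theta]=y^\theta(\Theta_1^\theta+O(y^{-1/2}))$. So the contribution is at most
\[
y^\theta\bigl(\A_\theta f_\theta+(o(1)+Cy^{-1/2})V_2\bigr).
\]
This is at most $-cy^\theta V_2$ when $y$ exceeds a constant $y_0$. For $y\le y_0$, use $B_1^\theta\le B_1y^{\theta-1}$ and the estimate behind \eqref{lyap}. This bounds the contribution by $y^\theta(CV_1-cV_2)\le Cy-cy^\theta V_2$. Mutants enter each group at rate at most $nI_1\le CG$, and each arrival adds at most $C(1+y^{\theta-1})V_1$. By the inequalities of H\"older and Young,
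\begin{equation}\label{Y}
\G Y\le-cS+CG\bigl(1+S^{1-1/\theta}\bigr)\le-cS+C(G+G^\theta)\,.
\end{equation}

It remains to control $G^\theta$. For $1\le s\le\theta$, the sum of $|\Delta G|^s$ over all possible transitions, weighted by their rates, is at most
\[
Cm^{1-s}\la(yf_I)^sV_1,\Lambda\ra\le Cm^{1-s}S^{s/\theta}\,.
\]
Indeed, fission and extinction of a group occur at rate $O(V_1)$ and change $mG$ by $O(yf_I)$. Births, deaths and departures of mutants occur at rate $O(y)$ and change its term by $f_I$. Events involving a resident occur at rate $O(nV_1)$ and change it by $O(y/n)$. Arrivals of mutants contribute at most $Cm^{1-s}G\la f_I^s,\Lambda\ra\le Cm^{1-s}G$. The second inequality is H\"older's, with $f_I^\theta\le CV_1$.

With $s=\min(\theta,2)$ we have
\[
(G+\Delta)^\theta\le G^\theta+\theta G^{\theta-1}\Delta+C\bigl(G^{\theta-s}|\Delta|^s+|\Delta|^\theta\bigr).
\]
Therefore
\begin{equation}\label{Gt}
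\G(G^\theta)\le-cG^\theta+Cm^{1-s}(G^\theta+S)\,.
\end{equation}
By \eqref{G}--\eqref{Gt}, the process $Y+K(G+G^\theta)$, stopped at $\tau$, is a nonnegative supermartingale if $K$ and then $n,m$ are large. It starts below $C/m$, and it exceeds $cn^\theta/m$ when some group has $u_1>\eta'$. So $\tau$ occurs in this way with probability at most $Cn^{-\theta}$.

While all groups have $u_1\le\eta'$, we have $M_1\le\eta'N$. By \eqref{env}, $\tau$ occurs in the other way by time $m$ with probability at most $e^{-cm}$. By \eqref{G}, the probability that $\tau>m$ and mutants are alive at time $m$ is at most $Ce^{-cm}$. Hence $M_1$ reaches a given level with probability at most $Cn^{-\theta}$, for every $\theta<\alpha$.

\medskip
For the lower bounds, let $\mathcal VG$ be the sum of $|\Delta G|$ over all possible transitions, weighted by their rates.

\begin{lemma}\label{escape}
Let $G=\sum H(u)$ with $0\le H\le C$, and let $\tau_0$ be the time at which $G$ hits zero. Suppose that, before $\tau\wedge\tau_0$ for a stopping time $\tau$, we have $N\le C$, $\mathcal VG\le C\,\G G$ and $\G G\ge n^{-C}$. Then $\E(\tau\wedge\tau_0)\le Cmn^C$ and $\bP(\tau_0\le\tau)\le e^{-cG_0}$.
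\end{lemma}

\begin{proof}
The first bound follows from optional stopping and $G\le Cm$. The jumps of $G$ are bounded, so $\G e^{-cG}\le e^{-cG}(-c\,\G G+Cc^2\,\mathcal VG)\le0$ for small $c$. Optional stopping gives the second bound.
\end{proof}

\begin{lemma}\label{lower}
Let $\theta>1$ and $f\in C^1(\R_+^\ell)$. Suppose that $\{f>0\}$ is bounded, that $\A_\theta f\ge c$ on this set, and that $f\ge c$ at the initial state of the mutant's group. Then there is $\eta>0$ such that, for every $c'>0$ and large $n,m$, the mutant mass reaches $\eta$ by time $e^{c'm}$ with probability at least $cn^{-\theta}$.
\end{lemma}

\begin{proof}
Let $H=u_1^\theta f^+$ and $G=\sum H(u)$, and suppose that $d(\Lambda,\lambda^*)\le\rho$. We estimate $\G G$ and $\mathcal VG$ group by group. For a group with $H=0$ all increments are nonnegative, so its contributions to the two quantities agree.

Take a group with $H>0$. From the increment caused by a mutant immigrant, split off the nonnegative part $((u_1+1/n)^\theta-u_1^\theta)f^+(u+e_1/n)$. This part also contributes equally to the two quantities. Everything else contributes at most $Cu_1^\theta$ to $\mathcal VG$. By convexity,
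\[
(y\pm1)^\theta-y^\theta\ge\pm\theta y^{\theta-1},\qquad\E[B_1^\theta\mid\Theta]\ge(\Theta_1y)^\theta\qquad\text{for all }y\ge1\,.
\]
Since $f^+$ is Lipschitz and $f^+\ge f$, \eqref{gen} and \eqref{bin} show that the same terms contribute at least $u_1^\theta(\A_\theta f-o(1))\ge cu_1^\theta$ to $\G G$.

Choose $\eta$ by \eqref{env}, and let $\tau$ be the first time that $M_1\ge\eta$ or $d(\Lambda,\lambda^*)>\rho$. Lemma \ref{escape} applies, and $G_0\ge cn^{-\theta}$. By Markov's inequality, $\tau\le e^{c'm}$ with probability at least $cn^{-\theta}$. We may assume that $c'$ is small. Then \eqref{env} shows that $M_1(\Lambda_\tau)\ge\eta$ on this event, except with probability $e^{-cm}$.
\end{proof}

\noindent\emph{The lower bound in part 2.}
For every $\theta>\alpha$, Lemma \ref{test}(3) supplies the function required in Lemma \ref{lower}. It remains to pass from the level $\eta$ to establishment. Let $\eta_0$ be as in \eqref{persist}. Apply Lemma \ref{shadow} with $T=T_\eta$ and $\rho=\min(\eta/2,\eta_0)$. Except with probability $e^{-cm}$, the mutant mass is at least $\eta_0$ at time $T_\eta$ after reaching $\eta$.

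Apply the lemma again with $T=2T_{\eta_0}$ and $\rho=\eta_0/2$, and call its constant $2c_0$. This constant does not depend on $\theta$. On the resulting event, if $M_1(\Lambda_t)\ge\eta_0$ at a time $t\le e^{2c_0m}$, then $M_1\ge\eta_0$ on $[t+T_{\eta_0},t+2T_{\eta_0}]$. Iteration keeps $M_1\ge\eta_0$ until time $e^{2c_0m}$. Taking $c'$ small gives $p^{n,m}\ge cn^{-\theta}$, which proves part 2.

\medskip\noindent\emph{Proof of part 1.}
Let $G_a=\sum H_a(u)$, with $H_a$ from \eqref{H3} and $1/n\le a\le a_0$. One mutant changes $z$ by at most 1, and $|\omega'(z')-\zeta(z)|\le2\sigma$ when $|z'-z|\le1$. Also $\omega(B_1/(na))\ge\zeta(z)B_1/(na)$. Hence \eqref{cases} holds for the generator \eqref{gen}, with an additional loss $Cz(\zeta(\eta/a)+\sigma)$ in the second line. The bound \eqref{land} holds as well, because $\omega$ is linear on $[0,2]$. So, with the constants chosen as for \eqref{gain},
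\[
\G G_a\ge c\sum z\quad\text{when }G_a\le\gamma_0m\text{ and }d(\Lambda,\lambda^*)\le\rho\,.
\]
Mutant immigration and the groups with $f>0$ contribute at most $C\sum z$ to $\mathcal VG_a$. The remaining increments are nonnegative and were discarded in the lower bound. Thus Lemma \ref{escape} applies, uniformly in $a$.

We use it in stages, with $a=1/n,2/n,4/n,\ldots$ up to $a_0$. A stage ends when $G_a\ge\gamma_0m$. We stop altogether if $d(\Lambda,\lambda^*)>\rho$ or if $M_1$ reaches a small level $\eta'$ for which \eqref{env} holds. Initially $G_{1/n}\ge c$, so the first stage fails with probability at most $e^{-c}$. Since $H_{2a}\ge H_a/2$, each later stage starts with $G_a\ge\gamma_0m/2$ and fails with probability at most $e^{-cm}$. There are $O(\log n)$ stages, each of expected length polynomial in $n$ and $m$. Completing the last one forces $M_1\ge c\gamma_0a_0$, which exceeds $\eta'$ if $\eta'$ is small.

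By \eqref{env}, $M_1$ therefore reaches $\eta'$ by time $e^{c'm}$ with probability bounded away from zero. Establishment follows as in part 2.

\section{Proof of Theorem \ref{T3}}

We begin with (A2). Without mutants, $N'=M-N^2$ and $M'=M-NM$, so $(M/N)'=(M/N)(1-M/N)$. Hence a solution of the kind considered in (A2) has $N=M=1$. It then solves the linear equation with operator
\[
Lf=Ff'+v\bigl(2\E f(\Theta_2v)-f\bigr)-f,\qquad F(v)=(1-w\mu)v+w\mu\,.
\]
The function $h(v)=v+w\mu$ satisfies $Lh=0$. So $f\mapsto L(hf)/h$ generates a Markov process that moves up at speed $F$ and jumps down at a rate between $v$ and $2v$. Its drift is at most $C-cv^2$.

The process has no upward jumps. From $[0,R]$ it reaches $R$ in bounded time with probability bounded below. It therefore regenerates at any large level $R$, with cycles of finite mean. Consider a cycle with a single jump, from $z$ to $\vartheta z$. The derivative of its length with respect to the jump time is $1-\vartheta F(z)/F(\vartheta z)>0$, so the cycle length is nonlattice. A right-continuous regenerative process with nonlattice cycles of finite mean converges in law, see Theorem VI.1.2 in Asmussen \cite{Asm}. The limit $\nu$ is invariant and has a finite mean. By the bound on the hitting time of $R$, the convergence is uniform over bounded sets of initial states.

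Let $\lambda^*=(1+w\mu)\nu/h$. From $\la L1,\lambda^*\ra=0$ and $\la h,\lambda^*\ra=1+w\mu$ we get $N=M=1$, so $\lambda^*$ is an equilibrium. For a solution as in (A2), the probability measures $h\lambda_t/(1+w\mu)$ solve the forward equation of the process. Integration along the flow shows that they dominate the law of the process started from any earlier one of them. The masses being equal, they coincide with that law. They are tight by Lemma \ref{absorb}, so they equal $\nu$. This proves (A2), with $N^*=1$.

Let $a_k=\pi_k+q$ and $s=|u|$. On the face, $g_1+\mu_1-N^*\epsilon=w\pi_1(0)$, which gives $r_I$. Everywhere, $\A_11=w(a_1(x)-\mu)$, which gives
\begin{equation}\label{rG}
r_G\le w(D-\mu)\,.
\end{equation}

Suppose that $\Theta_1=\Theta_2$. Then fission does not change $x$, and along the flow $x'\le-w\mu x/s$. For $V=2-(1+s)^{-1/2}$ and large $p$ we obtain
\[
\A_1(x^pV)\le x^p\bigl(C-c\sqrt s-pw\mu/s\bigr)\le-2x^p\,.
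\]
As $a_1(0)<0$, we have $\A_11\le-c+Kx^p$ for some $K$. The function $f=1+Kx^pV$ is bounded, is at least 1, and satisfies $\A_1f\le-cf$. So $r_G<0$. With \eqref{rG}, this proves part 1.

From now on $\bP(\Theta_1\ne\Theta_2)>0$. The constant $K_0$ can be chosen independently of small $w$. On $\K$,
\[
(M/N)'=(M/N)\bigl(1-M/N+O(w)\bigr),\qquad N'=N\bigl(M/N-N+O(w)\bigr).
\]
Hence, after a further time that depends only on $w$, we have $N=1+O(w)$ and $M=1+O(w)$. We consider such $\lambda$ only. Then $I_1+I_2\le2w\mu$. Let
\[
a=4w\mu,\qquad f=(s+a)^{-\sigma},\qquad H=u_1^{1+\sigma}f\,.
\]
We claim that, given $\kappa>0$, if $\sigma$ and then $w$ are small enough,
\begin{equation}\label{key}
L_\lambda H\ge\bigl(1-N+w(D-\mu-\kappa)\bigr)H\,.
\end{equation}

Let $\bar g=xg_1+(1-x)g_2$, which is at least $3/4$. The transport part of $L_\lambda H/H$ is at least
\[
g_1+\sigma(g_1-\bar g)+\sigma\,\frac{a\bar g-I_1-I_2}{s+a}\ge g_1-C\sigma w+\frac{\sigma w\mu}{s+a}\,.
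\]
Let $\hat\E$ be expectation weighted by $2\Theta_1$, let $\bar\Theta=x\Theta_1+(1-x)\Theta_2$, and put
\[
\xi=\frac a{s+a},\qquad Y=\frac{(1-\xi)\bar\Theta+\xi}{\Theta_1}\,.
\]
Then $\hat\E Y=1+\xi$, and the fission part of $L_\lambda H/H$ is
\[
s(\hat\E Y^{-\sigma}-1)\ge-\sigma s\,\hat\E\log Y\ge\sigma s\,\hat\E(Y-1-\log Y)-\sigma a\,.
\]
The last expectation is nonnegative and lower semicontinuous in $(x,\xi)\in[0,1]^2$. It vanishes only if $Y=1$ a.s., which forces $\xi=0$ and $x=1$. So it is at least some $c_\gamma>0$ when $x\le1-\gamma$. Adding the extinction term, we get
\[
\frac{L_\lambda H}H\ge1-N+w(a_1(x)-\mu)-C\sigma w-Cw^2+\sigma\Bigl(\frac{w\mu}{s+a}+c_\gamma s\1_{\{x\le1-\gamma\}}\Bigr).
\]
For $x>1-\gamma$ this gives \eqref{key} when $\gamma$ and $\sigma$ are small. For $x\le1-\gamma$ the last bracket is at least $2\sqrt{c_\gamma w\mu}-c_\gamma a$, which outweighs all terms of order $w$. The claim is proved.

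Take $\lambda=\lambda^*$. The bounded function $u_1^\sigma f$ then satisfies $\A_1(u_1^\sigma f)\ge w(D-\mu-\kappa)u_1^\sigma f$, so $r_G\ge w(D-\mu-\kappa)$. With \eqref{rG}, this proves part 2.

For part 3 we may assume that $\sigma$ is small. Let $\kappa=(D-\mu)/3$ and $\bar x=M_1/M$. Since $a_2(0)=0$,
\[
M'/M=1-N+w\la u_1a_1+u_2a_2,\lambda\ra/M+O(w^2)\le1-N+Cw\bar x+Cw^2\,.
\]
By \eqref{key}, $\Psi=\la H,\lambda\ra/M$ grows at rate at least $\kappa w$ while $\bar x$ is below a level that does not depend on $w$. By H\"older's inequality, $c\bar x^{1+\sigma}\le\Psi\le\bar x$. So eventually $\bar x\ge\eta_2$, where $\eta_2>0$ does not depend on $w$.

Next we show that most individuals live in nearly pure groups. Let $\Xi=\la u_1u_2/(s+w),\lambda\ra$. The integrand has a bounded gradient and is within $w$ of the homogeneous function $sx(1-x)$. Growth and extinction cancel up to $O(w)$, so \eqref{pde} gives
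\[
\Xi'\le Cw-\la s^2J(x),\lambda\ra,\qquad J(x)=x(1-x)\bigl(1-2\E[\Theta_1\Theta_2/\bar\Theta]\bigr).
\]
The ratio $\Theta_1\Theta_2/\bar\Theta$ is a weighted harmonic mean of $\Theta_1$ and $\Theta_2$. Comparison with the arithmetic mean shows that the continuous function $J$ is positive on $(0,1)$. If $\Xi\ge\gamma$, then at least half of $\Xi$ comes from groups for which $s$, $x$ and $1-x$ all exceed $\gamma/10$. So $\la s^2J,\lambda\ra$ is bounded below by a positive constant depending only on $\gamma$. Hence, for any $\gamma>0$ and small $w$, eventually $\Xi\le\gamma$.

Finally, $u_1a_1=Du_1+O(u_1u_2/s)$ and $u_2a_2=O(u_1u_2/s)$, so
\[
\bar x'=wD\,\bar x(1-\bar x)+O(w\Xi+w^2)\,.
\]
For small $\gamma$ and $w$ the right side is at least $cw$ when $\eta_2\le\bar x\le1-\sigma/2$. Thus $\bar x\ge1-\sigma/2$ from some time on. For solutions in $\K$ this time is bounded in terms of $w$ and a lower bound on the initial mutant mass. This proves the first assertion of part 3.

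For the second, let $\theta=1+\sigma$. By \eqref{key} and continuity, $\A_\theta f\ge\kappa wf$. The function $\A_\theta1$ is bounded above, and it is negative for large $s$. So $f-\gamma$ satisfies the hypotheses of Lemma \ref{lower} for small $\gamma>0$. The mutant mass therefore reaches a fixed level by time $e^{c'm}$ with probability at least $cn^{-1-\sigma}$. We now iterate Lemma \ref{shadow} as in the lower bound of Theorem \ref{T2}(2), using the preceding paragraph in place of \eqref{persist}. This keeps $M_1/M\ge1-\sigma$ for a time $e^{cm}$. Since $\sigma$ is arbitrary, the constant in front of $n^{-1-\sigma}$ can be dropped. Part 3 is proved.

\appendix
\section{Appendix}

\begin{lemma}\label{smooth}
Let $\A$ be $\A_\theta$ or $\A_I$, acting on $\R_+^\ell$ or on the face. Let $h\in\mathcal D$ be bounded, with $\A h\le CV_1$ and $\A(V_p+h)\le-c$. Then there is $\tilde h\in C_c^1$ with $\A(V_p+\tilde h)\le-c'V_{1+p}$. It can be taken arbitrarily close, uniformly, to $\chi h$, where $0\le\chi\le1$ and $\chi=1$ on a given compact set. In the case of the face, the inequality extends to a strip $\{u_1\le\eta\}$ when $V_p+\tilde h$ is regarded as a function of $v$ alone.
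\end{lemma}

\begin{proof}
Let $\chi$ be a smooth cutoff that equals 1 for $|u|\le R$ and 0 for $|u|\ge2R$, with gradient $O(1/R)$. Fission lowers $|u|$. So on $\{|u|\le R\}$, replacing $h$ with $\chi h$ affects only the term $\la h,\lambda^*\ra$, by an amount that vanishes as $R\to\infty$. Elsewhere $\A(\chi h)\le CV_1$, with $C$ independent of $R$. By \eqref{lyap}, $\A(V_p+\chi h)\le-cV_{1+p}$ for large $R$. We may thus assume that $h$ has compact support.

Let $h_\gamma(u)=\int h(u+\gamma z)\varrho(z)\,dz$, where $\varrho$ is a smooth probability density supported in the open unit cube. As in the commutator lemma of DiPerna and Lions \cite{DL}, integration by parts shows that $F\cdot\nabla h_\gamma-(F\cdot\nabla h)_\gamma$ equals
\[
\int\bigl(h(u+\gamma z)-h(u)\bigr)\Bigl(\frac{F(u+\gamma z)-F(u)}\gamma\cdot\nabla\varrho(z)+\operatorname{div}F(u+\gamma z)\,\varrho(z)\Bigr)dz\,.
\]
This tends to zero uniformly, because $F$ is locally Lipschitz. Hence, outside any given neighborhood of the origin, $V_p+h_\gamma$ satisfies the required inequality for small $\gamma$. Near the origin, $\A(V_p+h_\gamma)\le C_0$, with $C_0$ independent of $\gamma$. In the case of the face, both statements extend to a thin strip, with a larger $C_0$ that is still independent of $\gamma$. This follows from the boundedness of the rates near the origin, from their continuity at moderate $|v|$, and from the calculation giving \eqref{lyap} at large $|v|$.

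To correct the inequality near the origin, take a nonincreasing $C^1$ function $b$ with $b'=-1$ on $[0,1]$ and $b=0$ on $[2,\infty)$. Let $b_r(u)=Krb(|u|/r)$, with $|v|$ in place of $|u|$ in the case of the face. With $I^*=\sum_kI_k(\lambda^*)>0$, we have
\[
\A b_r\le-KI^*\1_{\{|u|\le r\}}+CKrV_1\,.
\]
Choose $K$ with $KI^*\ge C_0+1$. Then take $r$ small, then $\gamma$, and finally the width of the strip. The function $\tilde h=h_\gamma+b_r$ has the required properties.
\end{proof}

\end{document}
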